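\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{A short proof of exponential convergence for rational approximations
of Gaussian Mat\'ern processes on intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference for a Gaussian Mat\'ern process on an interval can be done in linear
time if its spectral density is replaced by a rational approximation of order
$m$. Bolin, Mehandiratta and Simas bound the resulting covariance error by a
multiple of $\exp(-2\pi\sqrt{\{\alpha\}m})$, where $\{\alpha\}$ is the
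fractional part of the smoothness parameter. Their proof rests on Stahl's
theorem on best rational approximation. We give a short, self-contained proof
that uses one residue computation, a geometric series and Plancherel's identity.
The original statement needs two corrections, and we prove that both are
necessary. Its constants cannot be uniform in the range parameter, and for
$1/2<\alpha<1$ the stated rate holds in the operator norm but fails in $L_2$.
We find the true $L_2$ rate in that case.
\end{abstract}

\section{Introduction}

The Mat\'ern family is a standard choice of covariance for Gaussian process
models of spatial and temporal data \citep{stein}. On the real line it is given
by
\begin{equation}\label{eq:matern}
r_\alpha(s,t)=\varrho_\alpha(s-t),\qquad
\varrho_\alpha(t)=\frac{\sigma^2}{2^{\nu-1}\Gamma(\nu)}
(\kappa|t|)^\nu K_\nu(\kappa|t|),
\end{equation}
where $\kappa,\sigma,\nu>0$, $\alpha=\nu+1/2$, and $K_\nu$ is the modified
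Bessel function of the second kind.

Direct computations with this covariance have cubic cost in the number of
observations. For integer $\alpha$, the Markov property brings the cost down to
linear \citep{hartikainen}. For other values, one can first approximate the
spectral density by a rational function \citep{karvonen}. \citet{bms} do this
with the best uniform rational approximation of $x^\beta$ on $[0,1]$, where
$\beta=\{\alpha\}$. Their main result, Theorem~1 of that paper, bounds the
covariance error in the $L_2$ and supremum norms. It is proved with the
convolution theorem, Young's inequality and the Sobolev embedding, but most of
the difficulty lies in a cited estimate for the error $E_m$ of the best
approximation of degree $m$:
\begin{equation}\label{eq:scalar}
E_m\le C_\beta e^{-2\pi\sqrt{\beta m}}.
\end{equation}

Estimates of this kind go back to \citet{newman}. The bound \eqref{eq:scalar}
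was proved for rational $\beta$ by \citet{ganelius} and \citet{vyacheslavov}.
For all $\beta\in(0,1)$ it follows from the limit
\begin{equation}\label{eq:stahl}
\lim_{m\to\infty}e^{2\pi\sqrt{\beta m}}E_m=4^{1+\beta}\sin\pi\beta,
\end{equation}
which \citet{stahl} established by a long potential-theoretic argument.
The work closest to ours is that of \citet{hht}. They proposed an explicit
approximant, obtained from a trapezoidal rule with nodes proportional to
$\sqrt k$ by replacing the distant poles with a polynomial. For $\beta=1/2$ they
reduced its analysis to a conjectured bound on a contour integral. \citet{xyw}
proved that this construction attains \eqref{eq:scalar} for all
$\beta\in(0,1)$, using Poisson summation and estimates of Paley--Wiener type,
and \citet{xxyz} extended the analysis to sectors.

In this work, we prove the covariance bounds, including \eqref{eq:scalar}, from
first principles. The approximant is essentially that of \citet{hht} and
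\citet{xyw}, and the simplification lies in its analysis. We leave the
quadrature rule untruncated, which removes $m$ from the problem. What remains is
to show that one fixed series differs from $y^\beta$ by a bounded amount on
$[0,\infty)$. In the variable $\log y$, this is a single application of the
residue theorem, with the cotangent kernel familiar from the theory of the
trapezoidal rule \citep{tw}. The covariance bounds then follow by integrating a
pointwise bound on the spectral densities, which is a standard step
\citep[compare][]{sarkka}.

The theorem of \citet{bms} is not true exactly as printed, so it cannot be
proved in that form. Section~\ref{sec:result} states what we prove and compares
it with the original. Section~\ref{sec:sharp} shows that the parts of the
original that we do not recover are false, and Section~\ref{sec:discussion}
concludes. The whole proof of the main theorem is in Appendix~\ref{app:main}.
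Appendix~\ref{app:other} is needed only for Section~\ref{sec:sharp}.

\section{Convergence of the rational approximation}\label{sec:result}

Let $I$ be a compact interval of length $\ell>0$, and write
$n=\lfloor\alpha\rfloor$ and $\beta=\alpha-n$. The degree of a rational function
is the larger of the degrees of its numerator and denominator. For $m\in\N$, let
$R_m$ be the best uniform approximation of $x^\beta$ on $[0,1]$ of degree at
most $m$, and let $E_m$ be its error. If $\beta=0$, then $R_m=1$ and $E_m=0$.
Put
\[
g(w)=\frac1{1+\kappa^{-2}w^2},\qquad
A=\frac{\sqrt2\,\kappa^{2\nu}\Gamma(\alpha)}{\Gamma(\nu)},\qquad
D=A\sigma^2\kappa^{-2\alpha}
 =\frac{\sqrt2\,\sigma^2\Gamma(\alpha)}{\kappa\,\Gamma(\nu)}.
\]
The Mat\'ern spectral density and its approximation are
\[
f_\alpha=Dg^\alpha,\qquad f_{m,\alpha}=Dg^nR_m(g).
\]
With this value of $A$, $\varrho_\alpha$ is the unitary inverse Fourier
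transform of $f_\alpha$. For $\alpha\ge1$ we therefore set
\begin{equation}\label{eq:inversion}
r_{m,\alpha}(s,t)=\varrho_{m,\alpha}(s-t),\qquad
\varrho_{m,\alpha}(t)=\frac1{\sqrt{2\pi}}\int_\R e^{iwt}f_{m,\alpha}(w)\,dw.
\end{equation}
(\citealt{bms} print the factor $1/(2\pi)$ here, but their value of $A$ and
their explicit covariance formula both correspond to \eqref{eq:inversion}.)
For every $\alpha>1/2$, the approximation has a covariance operator
$\mathcal C_{m,\alpha}$ on $L_2(I)$. It is the self-adjoint operator with
\[
\langle\mathcal C_{m,\alpha}v,v\rangle
=\sqrt{2\pi}\int_\R f_{m,\alpha}(w)|\hat v(w)|^2\,dw,
\]
where $\hat v$ is the unitary Fourier transform of $v$ extended by zero. The
same formula with $f_\alpha$ gives the operator $\mathcal C_\alpha$ with kernel
$r_\alpha$. Finally, for $j\ge1$ let
\[
M_{j,\kappa}=\int_\R g(w)^j\,dw
=\frac{\kappa\pi\,\Gamma(2j-1)}{4^{j-1}\Gamma(j)^2}.
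\]

\begin{theorem}\label{thm:main}
There is a constant $C_\beta\in(0,\infty)$, depending only on $\beta$, for which
the following holds with
$\varepsilon_m=C_\beta\,\mathbb I_{\alpha\notin\N}\,e^{-2\pi\sqrt{\beta m}}$.
If $\alpha>1/2$, then
\begin{equation}\label{eq:op}
\|\mathcal C_{m,\alpha}-\mathcal C_\alpha\|_{L_2(I)\to L_2(I)}
\le\sqrt{2\pi}\,D\,\varepsilon_m.
\end{equation}
If $\alpha\ge1$, then also
\begin{align}
\|r_{m,\alpha}-r_\alpha\|_{C(I\times I)}
&\le D\,\frac{M_{n,\kappa}}{\sqrt{2\pi}}\,\varepsilon_m,\label{eq:sup}\\
\|r_{m,\alpha}-r_\alpha\|_{L_2(I\times I)}
&\le\ell D\min\Biggl\{\frac{M_{n,\kappa}}{\sqrt{2\pi}},
\sqrt{\frac{M_{2n,\kappa}}{\ell}}\Biggr\}\,\varepsilon_m.\label{eq:l2}
\end{align}
\end{theorem}

\begin{remark}\label{rem:compare}
With $M_{0,\kappa}=\infty$ and a constant $K_\alpha$ depending only on $\alpha$,
the bounds stated by \citet{bms} are
\begin{align}
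\|r_{m,\alpha}-r_\alpha\|_{L_2(I\times I)}
&\le2\sqrt\pi\,\ell D\min\{1,M_{n,\kappa}\}\,\varepsilon_m,
&&\alpha>1/2,\label{eq:oldl2}\\
\|r_{m,\alpha}-r_\alpha\|_{C(I\times I)}
&\le DK_\alpha\,\mathbb I_{\alpha\notin\N}\,e^{-2\pi\sqrt{\beta m}},
&&\alpha>1.\label{eq:oldsup}
\end{align}
In both papers, $C_\beta$ can be any constant for which \eqref{eq:scalar} holds.
Let $\alpha\ge1$. Since $M_{n,\kappa}\le\pi\kappa$ and
$M_{2n,\kappa}\le\pi\kappa/2$, the bound \eqref{eq:l2} implies \eqref{eq:oldl2}
as it stands whenever $\kappa\le\max\{2\sqrt2,8\ell\}$. The bound \eqref{eq:sup}
is \eqref{eq:oldsup} with $K_\alpha=C_\beta M_{n,1}/\sqrt{2\pi}$ and an extra
factor $\kappa$. In particular, both original bounds hold for all $I$, $\sigma$,
$m$ and $\kappa\le\kappa_0$ if their constants may also depend on $\kappa_0$.
\end{remark}

\section{Sharpness of the bounds}\label{sec:sharp}

Two claims of \citet{bms} are missing from Theorem~\ref{thm:main}: uniformity of
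the constants as $\kappa\to\infty$, and the bound \eqref{eq:oldl2} for
$\alpha<1$. We now show that neither holds.

\begin{proposition}\label{prop:kappa}
Fix a noninteger $\alpha>1$, and fix $m$, $\sigma$ and $I$. As
$\kappa\to\infty$, the quantities
\[
\|r_{m,\alpha}-r_\alpha\|_{C(I\times I)}\quad\text{and}\quad
\sqrt\kappa\,\|r_{m,\alpha}-r_\alpha\|_{L_2(I\times I)}
\]
converge to finite positive limits.
\end{proposition}

The right-hand sides of \eqref{eq:oldl2} and \eqref{eq:oldsup} are
$O(\kappa^{-1})$, so both bounds fail for large $\kappa$, whatever the
constants. The bounds \eqref{eq:sup} and \eqref{eq:l2} have the correct orders,
$1$ and $\kappa^{-1/2}$.

For $\alpha<1$, the density $f_{m,\alpha}$ tends to $DR_m(0)$ at infinity, and
we shall see that $R_m(0)>0$. Hence the integral in \eqref{eq:inversion}
diverges. As a distribution it contains a Dirac mass, which is not in $L_2$.
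In the explicit formula of \citet[Section~3]{bms}, this term appears as a
multiple of the indicator of lag zero, which the $L_2$ norm ignores. That
reading amounts to using the kernel $\tilde r_{m,\alpha}$ obtained from
\eqref{eq:inversion} with the integrable density $f_{m,\alpha}-DR_m(0)$. This
kernel converges, but more slowly than \eqref{eq:oldl2} asserts.

\begin{proposition}\label{prop:rough}
Let $1/2<\alpha<1$. Then $R_m(0)=E_m>0$, and
\begin{equation}\label{eq:roughupper}
\|\tilde r_{m,\alpha}-r_\alpha\|_{L_2(I\times I)}
\le2D\sqrt{\kappa\ell}\,(2\varepsilon_m)^{1-1/(4\alpha)}.
\end{equation}
The exponent is optimal: for fixed $\alpha,\kappa,\sigma$ and $I$, as
$m\to\infty$,
\begin{equation}\label{eq:roughrate}
\log\|\tilde r_{m,\alpha}-r_\alpha\|_{L_2(I\times I)}
=-2\pi\Bigl(1-\frac1{4\alpha}\Bigr)\sqrt{\alpha m}+O(m^{1/4}).
\end{equation}
\end{proposition}

\section{Discussion}\label{sec:discussion}

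The convergence rate of the rational Mat\'ern approximation can be proved
without potential theory, Poisson summation or Sobolev spaces. Our argument
does not give the constant in \eqref{eq:stahl}, which Theorem~\ref{thm:main}
does not require. We use \eqref{eq:stahl} only for the lower bound in
\eqref{eq:roughrate}.

The corrections in Section~\ref{sec:sharp} trace back to two steps in the
original proof. In the $L_2$ estimate, the supremum of the spectral error is
taken out of the $L_2$ norm of a convolution, where Young's inequality requires
its $L_1$ norm. In the Sobolev estimate, $1+\kappa^{-2}w^2$ is replaced by
$1+w^2$. The Markov representation and the computational costs in \citet{bms}
do not rely on these steps. For $\alpha\ge1$, their main numerical example has
$\ell=50$ and $\kappa\le\sqrt5$, and so lies in the range where
\eqref{eq:oldl2} holds as stated.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

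In the two lemmas below, $0<\beta<1$ and all implied constants depend only on
$\beta$. Let
\[
\phi(z)=\frac{\beta z^2}{4\pi^2},\qquad z_k=2\pi\sqrt{k/\beta}\quad(k>0),
\]
so that $\phi(z_k)=k$. Euler's beta integral gives, for $y>0$,
\begin{equation}\label{eq:euler}
\int_\R F(s)\,ds=\frac{\pi y^\beta}{\sin\pi\beta},\qquad\text{where}\quad
F(z)=\frac{ye^{\beta z}}{y+e^z}.
\end{equation}
The trapezoidal rule in the variable $\phi(s)$ suggests approximating $y^\beta$
by
\[
S(y)=\frac{\sin\pi\beta}{\pi}\sum_{k=1}^\infty
\frac{e^{\beta z_k}}{\phi'(z_k)}\,\frac{y}{y+e^{z_k}},\qquad y\ge0.
\]
This series converges because $\beta<1$.

\begin{lemma}\label{lem:series}
$S(y)=y^\beta+O(1)$ uniformly for $y\ge0$.
\end{lemma}

\begin{proof}
Let $s_0=z_{1/2}$. Since $S$ is nonnegative and increasing, we may assume that
$y\ge2e^{s_0}$. Let $G(z)=\cot\pi\phi(z)$. For $q=e^{2\pi i\phi(s+i\tau)}$ we
have $G(s+i\tau)=-i(1+q)/(1-q)$ and $|q|=e^{-\beta s\tau/\pi}$. Together with
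complex conjugation, this gives
\begin{equation}\label{eq:cot}
G(s\pm i\tau)=\mp i+O(e^{-\beta s\tau/\pi}),\qquad s\ge s_0,\ \tau\ge\pi.
\end{equation}
We integrate $FG/(2i)$ counterclockwise around the rectangle
$s_0\le\operatorname{Re}z\le z_{j+1/2}$, $|\operatorname{Im}z|\le2\pi$, and let
$j\to\infty$ through the integers.

\emph{Vertical sides.} Here $G=O(1)$. For $|\operatorname{Im}z|\ge\pi$ this is
\eqref{eq:cot}. For $|\operatorname{Im}z|\le\pi$, the real part of $\phi(z)$ is
within $\beta/4<1/4$ of a point of $\mathbb Z+\frac12$, so $|G|\le1$. On the
left side $|F|\le2e^{\beta s_0}$, and on the right side $F\to0$ uniformly as
$j\to\infty$. The two sides contribute $O(1)$.

\emph{Horizontal sides.} We have $F(s\pm2\pi i)=e^{\pm2\pi i\beta}F(s)$ and
$0<F(s)\le e^{\beta s}$. By \eqref{eq:cot},
\[
(FG)(s\pm2\pi i)=\mp ie^{\pm2\pi i\beta}F(s)+O(e^{-\beta s}).
\]
Since $\int_{-\infty}^{s_0}F(s)\,ds=O(1)$, it follows from \eqref{eq:euler} that
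these sides contribute
\begin{equation}\label{eq:sides}
\cos(2\pi\beta)\int_{s_0}^\infty F(s)\,ds+O(1)
=\frac{\pi\cos2\pi\beta}{\sin\pi\beta}\,y^\beta+O(1).
\end{equation}

\emph{Residues.} The poles of $G$ in the half-strip are $z_1,z_2,\dots$, where
$FG$ has residues $F(z_k)/(\pi\phi'(z_k))$. The poles of $F$ there are
$\log y\pm i\pi$. By \eqref{eq:cot}, the residues of $FG$ at these points are
\[
-y^\beta e^{\pm i\pi\beta}G(\log y\pm i\pi)
=\pm ie^{\pm i\pi\beta}y^\beta+O(1).
\]
So $\pi$ times the sum of all residues is
\begin{equation}\label{eq:residues}
\frac{\pi}{\sin\pi\beta}\,S(y)-2\pi\sin(\pi\beta)\,y^\beta+O(1).
\end{equation}
By the residue theorem, \eqref{eq:sides} and \eqref{eq:residues} differ by
$O(1)$. As $\cos2\pi\beta+2\sin^2\pi\beta=1$, the lemma follows.
\end{proof}

Rescaling this series and reducing it to finitely many poles gives
\eqref{eq:scalar}.

\begin{lemma}\label{lem:scalar}
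$E_m=O(e^{-2\pi\sqrt{\beta m}})$.
\end{lemma}

\begin{proof}
For $T>0$, write
\[
U(x)=e^{-\beta T}S(e^Tx)=\sum_{k=1}^\infty\gamma_k\frac{x}{x+p_k},
\qquad p_k=e^{z_k-T},\quad\gamma_k>0.
\]
By Lemma~\ref{lem:series}, $U(x)=x^\beta+O(e^{-\beta T})$. In particular,
$U=O(1)$ on $[0,1]$. Let $N=\lceil T\rceil$, and multiply each term with $p_k>e$
by $1-(-x/p_k)^N$. On $[0,1]$ this changes the sum by at most
$e^{-N}U(x)=O(e^{-\beta T})$. Each modified term is a polynomial of degree $N$,
by the formula for a geometric sum, so their convergent sum is a polynomial of
degree at most $N$. The other terms have $z_k\le T+1$, and there are at most
$\phi(T+1)$ of them. We have thus found a rational function
$V_T=x^\beta+O(e^{-\beta T})$ on $[0,1]$ of degree at most
\[
\phi(T+1)+T+1\le\phi(T+c),\qquad c=1+2\pi^2/\beta.
\]
If $z_m>c$, take $T=z_m-c$. The degree is then at most $m$, so
$E_m=O(e^{-\beta z_m})$. If $z_m\le c$, the same bound follows from $E_m\le1$.
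Finally, $\beta z_m=2\pi\sqrt{\beta m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:scalar}, and trivially if $\beta=0$, we can choose $C_\beta$
so that $E_m\le\varepsilon_m$ for all $m$. Since $0<g\le1$,
\begin{equation}\label{eq:pointwise}
|f_{m,\alpha}-f_\alpha|=Dg^n\,|R_m(g)-g^\beta|\le D\varepsilon_m\,g^n.
\end{equation}
As $g^n\le1$ and $\|\hat v\|_{L_2(\R)}=\|v\|_{L_2(I)}$, this proves
\eqref{eq:op}. Now let $n\ge1$ and $\Delta=\varrho_{m,\alpha}-\varrho_\alpha$.
Inserting \eqref{eq:pointwise} in the Fourier integral and in Plancherel's
identity, we get
\[
\|\Delta\|_\infty\le\frac{D\varepsilon_mM_{n,\kappa}}{\sqrt{2\pi}},\qquad
\|\Delta\|_{L_2(\R)}\le D\varepsilon_m\sqrt{M_{2n,\kappa}}.
\]
The first inequality gives \eqref{eq:sup}. Together they give \eqref{eq:l2},
because
\[
\int_I\int_I\Delta(s-t)^2\,ds\,dt
\le\min\bigl\{\ell^2\|\Delta\|_\infty^2,\ \ell\,\|\Delta\|_{L_2(\R)}^2\bigr\}.
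\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:sharp}}\label{app:other}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
Let $\Delta_\kappa=\varrho_{m,\alpha}-\varrho_\alpha$. Since $\kappa D$ does not
depend on $\kappa$, a change of variables in \eqref{eq:inversion} gives
$\Delta_\kappa(t)=\Delta_1(\kappa t)$. The function $\Delta_1$ is continuous,
bounded and square integrable. It is not identically zero, because $x^\beta$ is
not rational. As $\kappa\to\infty$,
\begin{align*}
\|r_{m,\alpha}-r_\alpha\|_{C(I\times I)}
&=\sup_{|t|\le\kappa\ell}|\Delta_1(t)|\longrightarrow\|\Delta_1\|_\infty,\\
\kappa\,\|r_{m,\alpha}-r_\alpha\|_{L_2(I\times I)}^2
&=\int_{|t|\le\kappa\ell}\Bigl(\ell-\frac{|t|}\kappa\Bigr)\Delta_1(t)^2\,dt
\longrightarrow\ell\,\|\Delta_1\|_{L_2(\R)}^2.\qedhere
\end{align*}
\end{proof}

For Proposition~\ref{prop:rough} we need the shape of the error near zero, and
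we use two classical results. The first is Chebyshev's alternation theorem
\citep[Chapter~II]{achieser}: if $R_m$ has degree $m-d$ in lowest terms, then
$R_m-x^\beta$ takes the values $\pm E_m$ with alternating signs at $2m+2-d$
points of $[0,1]$. The second is Descartes' rule of signs for real exponents
\citep[Part~V, Chapter~1]{polya}: a nonzero finite sum $\sum_jc_jx^{\lambda_j}$
with increasing exponents has at most as many positive zeros as the sequence
$(c_j)$ has sign changes. The value $R_m(0)$ and the alternation pattern derived
below are known; see \citet{saffstahl}.

\begin{lemma}\label{lem:shape}
Let $0<\beta<1$, $E=E_m$ and $h(x)=x^\beta+E-R_m(x)$.
\begin{enumerate}
\item[(i)] $R_m(0)=E$, and $0\le h(x)\le\min\{x^\beta,2E\}$ on $[0,1]$.
\item[(ii)] There is $\xi\in(0,1)$ such that $h\ge E$ on $[\xi/2,\xi]$, and no
rational function of degree less than $m$ approximates $x^\beta$ on $[\xi,1]$
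with uniform error less than $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R_m=P/Q$ in lowest terms, with $P=\sum a_jx^j$, $Q=\sum b_jx^j$ and
$b_0>0$. For $|\lambda|<E$, the function $P-\lambda Q-x^\beta Q$ has at least
$2m+1-d$ zeros in $(0,1)$ and at most $2(m-d)+2$ terms. By Descartes' rule,
$d=0$, there are no other positive zeros, and the coefficients
\[
a_0-\lambda b_0,\ -b_0,\ a_1-\lambda b_1,\ -b_1,\ \dots,\
a_m-\lambda b_m,\ -b_m
\]
strictly alternate in sign. Thus $b_j>0$, and letting $\lambda\uparrow E$ gives
$a_j\ge Eb_j$ for all $j$. Hence $R_m\ge E$ on $[0,1]$. Together with
$|R_m-x^\beta|\le E$, this proves (i).

Let $\eta_0<\dots<\eta_{2m+1}$ be the alternation points, and put $\xi=\eta_1$.
The function $R_m-x^\beta$ is positive at $0$ and has all its positive zeros in
$(\eta_0,\eta_{2m+1})$. It therefore equals $+E$ at $\eta_0$, so
$h(\eta_{2j})=0$ and $h(\xi)=2E$. Consider
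\[
H=x^{-\beta}Qh=Q-x^{-\beta}(P-EQ),
\]
which is nonnegative on $(0,1]$. Since $P-EQ$ has no constant term, $H'$ has at
most $2m$ terms, and so at most $2m-1$ positive zeros. All of them are accounted
for by the $m$ minima $\eta_2,\eta_4,\dots,\eta_{2m}$ of $H$ and the $m-1$ zeros
between these given by Rolle's theorem. Thus $H$ decreases on $(0,\eta_2]$. As
$Q$ is positive and increasing, $h/x^\beta=H/Q$ decreases there too. It follows
that $h(x)\ge2E(x/\xi)^\beta\ge E$ on $[\xi/2,\xi]$.

Finally, suppose that $V$ has degree less than $m$ and that $|V-x^\beta|<E$ on
$[\xi,1]$. Then $R_m-V$ strictly alternates in sign at
$\eta_1,\dots,\eta_{2m+1}$, and so has $2m$ zeros. This is impossible, since its
numerator is nonzero and has degree at most $2m-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
Here $\beta=\alpha$. We use the notation of Lemma~\ref{lem:shape}, which gives
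$R_m(0)=E$, and $E>0$ because $x^\beta$ is not rational. The kernel
$r_\alpha-\tilde r_{m,\alpha}$ has spectral density $D\psi$, where $\psi=h(g)$
is integrable and satisfies
\[
0\le\psi(w)\le\min\{2E,(\kappa/|w|)^{2\alpha}\}.
\]
Splitting the integral at $|w|=\kappa(2E)^{-1/(2\alpha)}$, we obtain
\[
\int_\R\psi^2\,dw\le2\kappa\,\frac{4\alpha}{4\alpha-1}\,(2E)^{2-1/(2\alpha)}
\le4\kappa\,(2E)^{2-1/(2\alpha)}.
\]
As in the proof of Theorem~\ref{thm:main}, Plancherel's identity now gives
\eqref{eq:roughupper}, and with it the upper bound in \eqref{eq:roughrate}.

For the lower bound, we first show that
\begin{equation}\label{eq:xi}
\xi\le\exp\bigl(-z_m+O(m^{1/4})\bigr).
\end{equation}
Take $V_T$ from the proof of Lemma~\ref{lem:scalar} and let $0<L<T/2$. Replace
each term $\gamma_kx/(x+p_k)$ with $z_k\le L$ by the constant $\gamma_k$. For
$x\ge e^{2L-T}$ these terms have $p_k/x\le e^{-L}$, so $V_T(x)$ changes by at
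most
\[
e^{-L}\sum_{z_k\le L}\gamma_k\le2e^{-L}U(e^{L-T})
=2e^{-L-\beta T}S(e^L)=O(e^{-\beta T}).
\]
The new function has degree at most $\phi(T+c)-\lfloor\phi(L)\rfloor$, and its
error on $[e^{2L-T},1]$ is $O(e^{-\beta T})$, uniformly in $L$. By
\eqref{eq:stahl}, there is a constant $B$ such that this error is less than $E$
when $T=z_m+B$. Then $\phi(T+c)=m+O(\sqrt m)$, so the degree is less than $m$ if
$L$ is a large enough constant multiple of $m^{1/4}$. For large $m$ we have
$L<T/2$, and Lemma~\ref{lem:shape}(ii) forces $\xi<e^{2L-T}$. This proves
\eqref{eq:xi}.

By Lemma~\ref{lem:shape}(ii), $\psi\ge E$ on the interval
$J=\bigl[\kappa\sqrt{1/\xi-1},\,\kappa\sqrt{2/\xi-1}\bigr]$, whose length
satisfies $|J|\ge\kappa/(3\sqrt\xi)$. By Fubini's theorem,
\[
\|\tilde r_{m,\alpha}-r_\alpha\|_{L_2(I\times I)}^2
=\frac{D^2}{2\pi}\int_\R\int_\R\psi(w)\psi(w')
\Bigl|\int_Ie^{i(w-w')s}\,ds\Bigr|^2dw\,dw'.
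\]
The integrand is nonnegative, and its last factor is at least $\ell^2/2$ when
$|w-w'|\le1/\ell$. For large $m$ we have $|J|\ge2/\ell$, so the pairs in
$J\times J$ with $|w-w'|\le1/\ell$ have measure at least $|J|/\ell$. Therefore
\[
\|\tilde r_{m,\alpha}-r_\alpha\|_{L_2(I\times I)}^2
\ge\frac{D^2\kappa\ell}{12\pi}\,E^2\xi^{-1/2}.
\]
By \eqref{eq:stahl} and \eqref{eq:xi}, the logarithm of the norm is at least
$-(\alpha-\frac14)z_m-O(m^{1/4})$. Since $z_m=2\pi\sqrt{m/\alpha}$, this is the
lower bound in \eqref{eq:roughrate}.
\end{proof}

\end{document}
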